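\documentclass[nosumlimits,twoside]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{proposition}[theorem]{\sc Proposition}
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{corollary}[theorem]{\sc Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{\sc Definition}
\newtheorem{example}[theorem]{\sc Example}

\newcommand{\yd}{{}_{H}^{H}\mathcal{YD}}
\newcommand{\HH}{{}^{H}\mathfrak{M}^{H}}
\newcommand{\HA}{{}^{H}\mathfrak{M}^{A}}
\newcommand{\Hopf}{{}_{H}^{H}\mathfrak{M}_{H}^{H}}
\newcommand{\HYD}{\mathrm{H}_{\mathcal{YD}}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\co}{\mathrm{co}\,}

\begin{document}
\title[Bicolinear multiplications and the dual Chevalley property]
{Bicolinear multiplications and Hopf algebras with the dual Chevalley property}
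\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 16T05; Secondary 16E40}

\begin{abstract}
We give a short proof of a theorem of Angiono, Ardizzoni and Menini: in
characteristic zero, a finite-dimensional Hopf algebra with the dual Chevalley
property is a cocycle deformation of a bosonization, provided that its diagram
has no third Hochschild cohomology in Yetter-Drinfeld modules. We extend the
multiplication of the coradical by injectivity and then make the extension
associative. No coquasi-bialgebra is needed. The argument works in any dimension
and characteristic, as long as the coradical is semisimple.
\end{abstract}
\keywords{Dual Chevalley property, bicomodules, cocycle deformations,
bosonizations, Hochschild cohomology.}
\maketitle
\tableofcontents

\section*{Introduction}

Consider a finite-dimensional Hopf algebra $A$ in characteristic zero whose
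coradical $H$ is a sub-Hopf algebra, and let $\cD(A)$ be its diagram. Angiono,
Ardizzoni and Menini \cite[Theorem 5.6]{AAM} showed that the condition
$\HYD^3(\cD(A),\Bbbk)=0$ makes $A$ quasi-isomorphic to a bosonization $E\#H$,
where $E$ is a connected bialgebra in $\yd$ and $\gr E\cong\cD(A)$. Our purpose
is to prove this directly from classical facts (see Theorem \ref{teo:main} and
Corollary \ref{coro:AAM}).

The proof in \cite{AAM}, which is the only one we know of, starts from two
structure theorems. The first provides an $H$-bilinear coalgebra projection
$A\to H$ and describes $A$ by a pre-bialgebra with cocycle \cite{AMS}. The second
twists $A$ into the bosonization of a coquasi-bialgebra in $\yd$
\cite[Theorem I]{ABM}. Gauge transformations and associated graded objects of such
braided coquasi-bialgebras are then developed in order to remove the reassociator.

We use none of these. Any coalgebra projection $A\to H$ makes $A$ an
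\emph{injective} $(H,A)$-bicomodule, so the multiplication of $H$ extends to a
bicolinear map $\mu:A\otimes A\to A$. The lowest term of the associator of $\mu$
is a Hochschild $3$-cocycle. By hypothesis it is the coboundary of a $2$-cochain,
and injectivity turns this cochain into a correction of $\mu$. Once $\mu$ is
associative, $\varepsilon\mu$ is the required cocycle. The Hopf algebra $A$ and the
projection stay fixed throughout.

In Section \ref{sec:1} we express $\HYD^n(\cD(A),\Bbbk)$ in terms of bicolinear
cochains on $\gr A$. Section \ref{sec:2} contains the construction of $\mu$, see
Proposition \ref{pro:assoc}. In Section \ref{sec:3} we deduce the theorem, for $A$
of any dimension and over any field, assuming that $H$ is semisimple. Section
\ref{sec:4}, which is not part of the proof, shows that in this generality the
cohomological hypothesis cannot be omitted.

What we keep from \cite[Theorem 3.2]{AAM} is the idea of removing an obstruction
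one degree at a time, which comes there from Etingof and Gelaki
\cite[Proposition 2.3]{EG}. Our inductive step is Gerstenhaber's obstruction
calculus \cite{Ge}, carried out in a category of bicomodules. The correspondence
between cocycles and colinear multiplications belongs to the theory of cleft
objects \cite{DT}; it was applied to liftings in \cite{Ma,AAGMV}.

\section*{Preliminaries}

We work over an arbitrary field $\Bbbk$. We use Sweedler notation without summation
signs, $\ast$ is the convolution product, and $\mathcal{C}(X,Y)$ is the space of
morphisms $X\to Y$ in a category $\mathcal{C}$.

Throughout, $A$ is a Hopf algebra with multiplication $m$ and coradical filtration
$(A_s)_{s\geq0}$, and \emph{$H=A_0$ is a semisimple sub-Hopf algebra}. Thus $H$ is
finite-dimensional, semisimple and cosemisimple. We set $A_{-1}=0$ and
$G^s=A_s/A_{s-1}$. Then $G:=\gr A=\bigoplus_sG^s$ is a graded Hopf algebra
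\cite[Lemma 5.2.8]{Mo}, and the projection $p:G\to G^0=H$ is a Hopf algebra map.
We need the following standard results.

\smallskip\noindent\textbf{(P1)}
The semisimple Hopf algebra $H^*$ is separable \cite[Corollary 3.7]{St}. Hence the
category $\HH$ of $H$-bicomodules is semisimple and, by the dual Wedderburn theorem
\cite[Theorem 5.4.2]{Mo}, there is a coalgebra map $\pi:A\to H$ with
$\pi|_H=\id$. We fix one.

\smallskip\noindent\textbf{(P2)}
Let $\Hopf$ be the category of Hopf bimodules, that is, of $H$-bimodules in the
monoidal category $(\HH,\otimes,\Bbbk)$. Taking right coinvariants, with the
adjoint action and the left coaction, is a monoidal equivalence
$(\Hopf,\otimes_H,H)\to(\yd,\otimes,\Bbbk)$ with structure maps
$x\otimes y\mapsto x\otimes_Hy$ \cite{Sc}. These categories are semisimple, because
the Drinfeld double of $H$ is \cite[Proposition 7]{Ra2}.

\smallskip\noindent\textbf{(P3)}
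Let $B$ be a Hopf algebra containing $H$, let $q:B\to H$ be a bialgebra retraction,
and set $\vartheta(b)=b_1Sq(b_2)$. Then $\vartheta$ is a projection onto the
subalgebra $E=B^{\co q}=\{x\mid x_1\otimes q(x_2)=x\otimes1\}$. By \cite{Ra1}, $E$
is a bialgebra in $\yd$ with
\begin{equation}\label{eq:radford}
\begin{gathered}
h\triangleright x=h_1xS(h_2),\qquad x_{-1}\otimes x_0=q(x_1)\otimes x_2,\\
\Delta_E(x)=x^{(1)}\otimes x^{(2)}=\vartheta(x_1)\otimes\vartheta(x_2),
\end{gathered}
\end{equation}
and multiplication is a bialgebra isomorphism $E\#H\to B$. In particular
$\Delta(x)=x^{(1)}(x^{(2)})_{-1}\otimes(x^{(2)})_0$ for $x\in E$. The
\textbf{diagram} of $A$ \cite{AS} is $R=\cD(A):=G^{\co p}$.

\smallskip\noindent\textbf{(P4)}
A \textbf{cocycle} is a convolution invertible map $\sigma:A\otimes A\to\Bbbk$
such that $\sigma(1,-)=\varepsilon=\sigma(-,1)$ and
\begin{equation}\label{eq:cocycle}
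\sigma(a_1,b_1)\,\sigma(a_2b_2,c)=\sigma(b_1,c_1)\,\sigma(a,b_2c_2).
\end{equation}
The coalgebra $A$ with the multiplication $m^\sigma=\sigma\ast m\ast\sigma^{-1}$ is
then a Hopf algebra $A^\sigma$ \cite[Theorem 1.6]{Do}. A bialgebra is
\textbf{quasi-isomorphic} to $A$ if it is isomorphic to some $A^\sigma$.

\section{Bicolinear cochains}\label{sec:1}

The coactions $(p\otimes\id)\Delta$ and $(\id\otimes p)\Delta$ make $G$ an algebra
in $\HH$, and $p$ is a map of algebras in this category. So the spaces
$C^n:=\HH(G^{\otimes n},H)$ form a complex with the Hochschild differential
\begin{equation}\label{eq:d}
\begin{split}
\partial f(a^0,\dots,a^n)={}&p(a^0)f(a^1,\dots,a^n)
+\sum_{i=1}^{n}(-1)^if(a^0,\dots,a^{i-1}a^i,\dots,a^n)\\
&+(-1)^{n+1}f(a^0,\dots,a^{n-1})p(a^n).
\end{split}
\end{equation}
The same formula, with $\varepsilon$ in place of $p$, makes
$\yd(R^{\otimes\bullet},\Bbbk)$ a complex. Its cohomology is by definition
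$\HYD^\bullet(R,\Bbbk)$.

The next proof is the usual comparison of an absolute bar resolution with a
relative one \cite{Ho}. Similar reductions appear in \cite{St} for Hochschild
cohomology and in \cite{MW} for bialgebra cohomology.

\begin{proposition}\label{pro:compare}
For every $n\geq 0$ we have $\mathrm{H}^n(C^\bullet)\cong\HYD^n(R,\Bbbk)$.
\end{proposition}

\begin{proof}
Let $\cG$ be the abelian category of $(G,H)$-bimodules in $\HH$. It contains $H$,
on which $G$ acts through $p$. Consider the two bar complexes
\[
P_n=G\otimes G^{\otimes n}\otimes H,\qquad
Q_n=G\otimes_HG^{\otimes_Hn}\otimes_HH,
\]
with outer actions and codiagonal coactions. Both are resolutions of $H$ in $\cG$,
since $x\mapsto1\otimes x$ is a $\Bbbk$-linear contracting homotopy of either
augmented complex. For $X\in\cG$, evaluation on $1\otimes-\otimes1$ gives natural
isomorphisms
\[
\cG(P_n,X)\cong\HH(G^{\otimes n},X),\qquad
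\cG(Q_n,X)\cong\Hopf(G^{\otimes_Hn},X).
\]
The right-hand sides are exact in $X$, as $\HH$ and $\Hopf$ are semisimple. So both
resolutions are projective, and $\cG(P_\bullet,H)$ and $\cG(Q_\bullet,H)$ have the
same cohomology. The first complex is $C^\bullet$. The second is
$\Hopf(G^{\otimes_H\bullet},H)$ with differential \eqref{eq:d}. By (P2), and since
$p|_R=\varepsilon$, restriction to $R^{\otimes\bullet}$ identifies it with
$\yd(R^{\otimes\bullet},\Bbbk)$.
\end{proof}

Let $C^n_s\subseteq C^n$ consist of the cochains which vanish on the homogeneous
components of $G^{\otimes n}$ of total degree different from $s$. The coactions, the
multiplication of $G$ and $p$ are graded, so $C^\bullet=\prod_sC^\bullet_s$ as
complexes.

\section{Bicolinear multiplications}\label{sec:2}

Let $\HA$ be the category of $(H,A)$-bicomodules, which is monoidal for
$\otimes$ with the codiagonal coactions. We regard $A$ as an object of $\HA$ through
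$(\pi\otimes\id)\Delta$ and $\Delta$. The object $A^{\otimes n}$ is filtered by the
subobjects
\[
T^n_s:=\sum_{i_1+\dots+i_n\leq s}A_{i_1}\otimes\dots\otimes A_{i_n},
\]
and $T^n_s/T^n_{s-1}$ is the component of degree $s$ of $G^{\otimes n}$. Set
\[
\cF^n_s:=\{f\in\HA(A^{\otimes n},A)\mid f(T^n_{s-1})=0\}.
\]

\begin{lemma}\label{lem:lift}
Let $n\geq1$ and $s\geq0$. Every $f\in\cF^n_s$ maps $T^n_s$ into $H$ and induces a
cochain $\overline f\in C^n_s$. The map $\cF^n_s\to C^n_s$, $f\mapsto\overline f$,
is surjective with kernel $\cF^n_{s+1}$.
\end{lemma}

\begin{proof}
Since $\Delta(A_i)\subseteq\sum_jA_j\otimes A_{i-j}$ and $\pi|_H=\id$, the coactions
induced on $A_i/A_{i-1}$ are those of the $H$-bicomodule $G^i$ of Section
\ref{sec:1}. The same then holds for $X:=T^n_s/T^n_{s-1}\subseteq G^{\otimes n}$. In
particular the right coaction $x\mapsto x_0\otimes x_1$ of $X$ takes values in
$X\otimes H$, so a morphism $u:X\to A$ satisfies
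$u(x)=\varepsilon u(x_0)x_1\in H$. Therefore $\HA(X,A)=C^n_s$. This proves
everything but surjectivity, for which it suffices that $A$ be injective in $\HA$.

By (P1), the monomorphism $\Delta:H\to H\otimes H$ splits in $\HH$, where
$H\otimes H$ now has the outer coactions. Applying the cotensor product
$-\,\square_HA$, we see that $A$ is a direct summand of the cofree bicomodule
$H\otimes A$. The latter is injective because $\HA(Y,H\otimes A)\cong Y^*$ naturally
in $Y$.
\end{proof}

A linear map $f:A\otimes A\to A$ is called filtered if $f(T^2_s)\subseteq A_s$ for
all $s$. It then induces $\gr f:G\otimes G\to G$.

\begin{lemma}\label{lem:gr}
Let $f:A\otimes A\to A$ be filtered and let $\tau:A\otimes A\to\Bbbk$ agree with
$\varepsilon$ on $H\otimes H$. Then $\tau\ast f$ and $f\ast\tau$ are filtered, and
both induce $\gr f$.
\end{lemma}

\begin{proof}
We have $\Delta(T^2_s)\subseteq\sum_jT^2_j\otimes T^2_{s-j}$ and
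$(\tau-\varepsilon)(T^2_0)=0$. So $(\tau-\varepsilon)\ast f$ and
$f\ast(\tau-\varepsilon)$ map $T^2_s$ into $f(T^2_{s-1})\subseteq A_{s-1}$.
\end{proof}

\begin{definition}
A \textbf{bicolinear multiplication} is a morphism $\mu:A\otimes A\to A$ in $\HA$
which agrees with $m$ on $H\otimes H$. It need not be associative or unital.
\end{definition}

For such a $\mu$, right colinearity gives $\mu=(\varepsilon\mu)\ast m$. By Lemma
\ref{lem:gr}, $\mu$ is filtered and $\gr\mu$ is the multiplication of $G$.

\begin{proposition}\label{pro:assoc}
If $\HYD^3(R,\Bbbk)=0$, then there is an associative bicolinear multiplication.
\end{proposition}

\begin{proof}
For a morphism $\mu:A\otimes A\to A$ in $\HA$, the associator
$\alpha_\mu:=\mu(\mu\otimes\id)-\mu(\id\otimes\mu)$ is again a morphism. By Lemma
\ref{lem:lift}, the multiplication of $H$, viewed in $C^2_0$, lifts to a bicolinear
multiplication $\mu_1$. Since $H$ is associative, $\alpha_{\mu_1}\in\cF^3_1$.

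Suppose that $s\geq1$ and that $\mu=\mu_s$ is a bicolinear multiplication with
$\alpha:=\alpha_\mu\in\cF^3_s$. Write $a\cdot b=\mu(a,b)$. Like every bilinear
product, $\mu$ satisfies the Teichm\"uller identity
\begin{equation}\label{eq:teich}
a\cdot\alpha(b,c,d)-\alpha(a\cdot b,c,d)+\alpha(a,b\cdot c,d)
-\alpha(a,b,c\cdot d)+\alpha(a,b,c)\cdot d=0,
\end{equation}
in which each of the five bracketings of $a,b,c,d$ occurs twice with opposite signs.
Take $a\in A_i$, $b\in A_j$, $c\in A_k$, $d\in A_l$ with $i+j+k+l=s$, and let
$\bar a\in G^i,\dots,\bar d\in G^l$ be their classes. The first term of
\eqref{eq:teich} equals $p(\bar a)\overline\alpha(\bar b,\bar c,\bar d)$. Indeed,
both expressions vanish if $i>0$, while for $i=0$ both are the product in $H$ of the
same two elements. The last term is treated symmetrically. As $\gr\mu$ is the
multiplication of $G$, we also have
$\alpha(a\cdot b,c,d)=\overline\alpha(\bar a\bar b,\bar c,\bar d)$, and likewise for
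the other two terms. Thus \eqref{eq:teich} says that $\partial\overline\alpha=0$.

By Proposition \ref{pro:compare}, $\mathrm{H}^3(C^\bullet_s)=0$. So, by Lemma
\ref{lem:lift}, there is $\nu\in\cF^2_s$ with
$\partial\overline\nu=\overline\alpha$. Since $s\geq1$, we have
$\nu(H\otimes H)=0$, and $\mu_{s+1}:=\mu+\nu$ is a bicolinear multiplication. Its
associator is $\alpha-\beta+\alpha_\nu$, where
\[
\beta(a,b,c)=a\cdot\nu(b,c)-\nu(a\cdot b,c)+\nu(a,b\cdot c)-\nu(a,b)\cdot c.
\]
As $\mu$ is filtered, $\beta\in\cF^3_s$, and evaluating its terms as above gives
$\overline\beta=\partial\overline\nu=\overline\alpha$. Moreover
$\alpha_\nu(T^3_s)=0$, because $\nu\otimes\id$ and $\id\otimes\nu$ map $T^3_s$ into
$H\otimes H$. Hence $\alpha_{\mu_{s+1}}\in\cF^3_{s+1}$.

If $A$ is finite-dimensional, then $\cF^3_s=0$ for large $s$ and we are done. In
general, all the $\mu_t$ with $t>s$ agree on $T^2_s$, so they define a bicolinear
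multiplication $\mu_\infty$. For each $s$, its associator coincides on $T^3_s$ with
that of $\mu_{s+1}$, and hence vanishes there.
\end{proof}

\section{Cocycle deformation}\label{sec:3}

We first record a well-known description of the diagram of a Hopf algebra with a
projection onto its coradical; compare \cite[Proposition 5.5]{AAM}.

\begin{lemma}\label{lem:diagram}
In the situation of \emph{(P3)}, assume that $H$ is the coradical of $B$. Then $E$
is connected and $\gr E\cong\cD(B)$ as bialgebras in $\yd$.
\end{lemma}

\begin{proof}
The projection $\vartheta$ preserves each $B_n$, so $\vartheta(B_n)=E\cap B_n$. By
\eqref{eq:radford}, these spaces form a coalgebra filtration of $E$ starting with
$E\cap H=\Bbbk1$. Therefore $E_0=\Bbbk1$ \cite[Lemma 5.3.4]{Mo} and
$E\cap B_n\subseteq E_n$. Conversely, assume $E_{n-1}\subseteq B_{n-1}$ and let
$x\in E_n$. From $\Delta_E(x)\in E_{n-1}\otimes E+E\otimes1$ we get
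\[
\Delta(x)=x^{(1)}(x^{(2)})_{-1}\otimes(x^{(2)})_0\in B_{n-1}\otimes B+B\otimes1,
\]
whence $x\in B_n$. So $E_n=E\cap B_n=\vartheta(B_n)$ for all $n$, and $\gr E$ embeds
in $\gr B$ as a subalgebra, equal to the image of $\gr\vartheta$. Now $\gr q$ is the
canonical projection $\gr B\to H$. Hence $\vartheta$ and the maps
\eqref{eq:radford} for $(B,q)$ induce the corresponding maps for
$(\gr B,\gr q)$, which are those defining $\cD(B)$.
\end{proof}

\begin{theorem}\label{teo:main}
Let $A$ be a Hopf algebra over any field, whose coradical $H$ is a semisimple
sub-Hopf algebra. Assume that $\HYD^3(\cD(A),\Bbbk)=0$. Then there are a cocycle
$\sigma$ and a connected bialgebra $E$ in $\yd$ such that $A^\sigma\cong E\#H$ as
bialgebras and $\gr E\cong\cD(A)$ as bialgebras in $\yd$.
\end{theorem}

\begin{proof}
Take $\mu$ as in Proposition \ref{pro:assoc} and set $\sigma:=\varepsilon\mu$, so
that $\mu=\sigma\ast m$. Since $\sigma=\varepsilon$ on $H\otimes H$, the $r$-th
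convolution power of $\varepsilon-\sigma$ vanishes on $T^2_{r-1}$. So $\sigma$ has
the inverse $\sum_{r\geq0}(\varepsilon-\sigma)^{\ast r}$, which also agrees with
$\varepsilon$ on $H\otimes H$. Applying $\varepsilon$ to the associative law for
$\mu$ gives \eqref{eq:cocycle}. Taking $a=b=1$, respectively $b=c=1$, in
\eqref{eq:cocycle} shows that the invertible elements $\sigma(1,-)$ and
$\sigma(-,1)$ of $A^*$ are idempotent, hence equal to $\varepsilon$. Thus $\sigma$
is a cocycle.

By Lemma \ref{lem:gr}, $\gr m^\sigma=\gr m$. So $H$ is a sub-Hopf algebra of
$A^\sigma$, and $\gr A^\sigma=\gr A$ as graded Hopf algebras. In particular
$\cD(A^\sigma)=\cD(A)$.

Finally, applying $\id\otimes\varepsilon$ to the left colinearity of $\mu$ gives
$\pi\mu(a,b)=\pi(a_1)\pi(b_1)\sigma(a_2,b_2)$. Therefore
\[
\pi m^\sigma(a,b)=\pi\mu(a_1,b_1)\,\sigma^{-1}(a_2,b_2)=\pi(a)\pi(b),
\]
that is, $\pi:A^\sigma\to H$ is a bialgebra retraction. By (P3),
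$A^\sigma\cong E\#H$ with $E=(A^\sigma)^{\co\pi}$. By Lemma \ref{lem:diagram}, $E$
is connected and $\gr E\cong\cD(A^\sigma)=\cD(A)$.
\end{proof}

\begin{corollary}[{\cite[Theorem 5.6]{AAM}}]\label{coro:AAM}
Suppose that $\operatorname{char}\Bbbk=0$ and that $A$ is any finite-dimensional
Hopf algebra whose coradical $H$ is a sub-Hopf algebra, with
$\HYD^3(\cD(A),\Bbbk)=0$. Then there is a connected bialgebra $E$ in $\yd$ such that
$E\#H$ is quasi-isomorphic to $A$ and $\gr E\cong\cD(A)$ as bialgebras in $\yd$.
\end{corollary}

\begin{proof}
In characteristic zero a finite-dimensional cosemisimple Hopf algebra is semisimple
\cite{LR}, so Theorem \ref{teo:main} applies.
\end{proof}

\section{An example}\label{sec:4}

Families of Nichols algebras satisfying the cohomological hypothesis are given in
\cite[Section 6]{AAM}. The following infinite-dimensional example shows that the
hypothesis cannot be deleted from Theorem \ref{teo:main}. It does not decide whether
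it can be deleted from Corollary \ref{coro:AAM}.

\begin{example}
Let $\operatorname{char}\Bbbk=0$ and let $H=\Bbbk\langle g\rangle$ with $g$ of order
$2$. Let $A$ be generated by the central subalgebra $H$ and by $x,y,z$ subject to
\[
[x,y]=1-g,\qquad[x,z]=x,\qquad[y,z]=gy.
\]
Since $(1+g)(1-g)=0$, this is an iterated Ore extension of $H$. The relations are
preserved by
\[
\Delta x=x\otimes1+1\otimes x,\quad\Delta y=y\otimes1+g\otimes y,\quad
\Delta z=z\otimes1+g\otimes z+y\otimes x,
\]
which makes $A$ a bialgebra. Giving $x,y,z$ the degrees $1,1,2$ defines a coalgebra
filtration starting with $H$. So $A_0=H$, and $A$ is a Hopf algebra by
\cite[Lemma 5.2.10]{Mo}. We claim that $A$ is not quasi-isomorphic to any
bosonization $E\#H$.

Otherwise some $A^\sigma$ has a character $\chi$ with $\chi(g)=-1$. Let $L$ be the
space $A$ with the associative multiplication $\sigma\ast m$. Then $\Delta$ is an
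algebra map both $L\to L\otimes A$ and $L\to A^\sigma\otimes L$, and the right
coinvariants of $L$ are the scalars. From now on products and commutators are taken
in $L$.

The element $g^2$ is a nonzero scalar, so conjugation by $g$ is an involution
$\iota$. It is right $A$-colinear and fixes $H$ pointwise, so $\iota-\id$ lowers the
coradical filtration. A locally unipotent involution is trivial, hence $g$ is central
in $L$. Applying $\Delta$ now shows that $[x,y]+g$ is right coinvariant, hence a
scalar. The algebra endomorphism $(\chi\otimes\id)\Delta$ of $L$ sends $g,x,y$ to
$-g$, $x+\chi(x)$, $-y+\chi(y)$, so it changes the sign of this scalar. Thus
$[x,y]=-g$. Applying $\Delta$ again, we find that $[x,z]$ and $[y,z]-gy$ are
scalars. The Jacobi identity gives the contradiction
\[
0=[[x,y],z]=[[x,z],y]+[x,[y,z]]=g[x,y]=-g^2.
\]
\end{example}

\begin{thebibliography}{AAGMV}

\bibitem[AAGMV]{AAGMV} N. Andruskiewitsch, I. Angiono, A. Garc\'{\i}a Iglesias,
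A. Masuoka and C. Vay, \emph{Lifting via cocycle deformation}, J. Pure Appl. Algebra
\textbf{218} (2014), 684--703.

\bibitem[AS]{AS} N. Andruskiewitsch and H.-J. Schneider, \emph{Lifting of quantum
linear spaces and pointed Hopf algebras of order $p^3$}, J. Algebra \textbf{209}
(1998), 658--691.

\bibitem[AAM]{AAM} I. Angiono, A. Ardizzoni and C. Menini, \emph{Cohomology and
coquasi-bialgebras in the category of Yetter-Drinfeld modules}, Ann. Sc. Norm.
Super. Pisa Cl. Sci. (5) \textbf{17} (2017). Numbering as in arXiv:1509.04844v1.

\bibitem[ABM]{ABM} A. Ardizzoni, M. Beattie and C. Menini, \emph{Gauge deformations
for Hopf algebras with the dual Chevalley property}, J. Algebra Appl. \textbf{11}
(2012); arXiv:1012.4935.

\bibitem[AMS]{AMS} A. Ardizzoni, C. Menini and D. \c{S}tefan, \emph{A monoidal
approach to splitting morphisms of bialgebras}, Trans. Amer. Math. Soc. \textbf{359}
(2007), 991--1044.

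\bibitem[Do]{Do} Y. Doi, \emph{Braided bialgebras and quadratic bialgebras}, Comm.
Algebra \textbf{21} (1993), 1731--1749.

\bibitem[DT]{DT} Y. Doi and M. Takeuchi, \emph{Cleft comodule algebras for a
bialgebra}, Comm. Algebra \textbf{14} (1986), 801--817.

\bibitem[EG]{EG} P. Etingof and S. Gelaki, \emph{Liftings of graded quasi-Hopf
algebras with radical of prime codimension}, J. Pure Appl. Algebra \textbf{205}
(2006), 310--322.

\bibitem[Ge]{Ge} M. Gerstenhaber, \emph{On the deformation of rings and algebras},
Ann. of Math. (2) \textbf{79} (1964), 59--103.

\bibitem[Ho]{Ho} G. Hochschild, \emph{Relative homological algebra}, Trans. Amer.
Math. Soc. \textbf{82} (1956), 246--269.

\bibitem[LR]{LR} R. G. Larson and D. E. Radford, \emph{Finite dimensional
cosemisimple Hopf algebras in characteristic $0$ are semisimple}, J. Algebra
\textbf{117} (1988), 267--289.

\bibitem[MW]{MW} M. Mastnak and S. Witherspoon, \emph{Bialgebra cohomology, pointed
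Hopf algebras, and deformations}, J. Pure Appl. Algebra \textbf{213} (2009),
1399--1417.

\bibitem[Ma]{Ma} A. Masuoka, \emph{Abelian and non-abelian second cohomologies of
quantized enveloping algebras}, J. Algebra \textbf{320} (2008), 1--47.

\bibitem[Mo]{Mo} S. Montgomery, \emph{Hopf algebras and their actions on rings},
CBMS Regional Conference Series in Mathematics \textbf{82}, Amer. Math. Soc., 1993.

\bibitem[Ra1]{Ra1} D. E. Radford, \emph{The structure of Hopf algebras with a
projection}, J. Algebra \textbf{92} (1985), 322--347.

\bibitem[Ra2]{Ra2} D. E. Radford, \emph{Minimal quasitriangular Hopf algebras},
J. Algebra \textbf{157} (1993), 285--315.

\bibitem[Sc]{Sc} P. Schauenburg, \emph{Hopf modules and Yetter-Drinfel'd modules},
J. Algebra \textbf{169} (1994), 874--890.

\bibitem[St]{St} D. \c{S}tefan, \emph{Hochschild cohomology on Hopf Galois
extensions}, J. Pure Appl. Algebra \textbf{103} (1995), 221--233.

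\end{thebibliography}
\end{document}
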